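\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
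\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{On the sixth $K$-group of the Gaussian and Eisenstein integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO$ be the ring of Gaussian or Eisenstein integers. Kupers--Miller--Patzt--Wilson found a presentation of the Steinberg module of $\GL_n(\cO)$. We extend it to a partial resolution of length two, and deduce that the second homology of $\GL_n(\cO)$ with Steinberg coefficients vanishes for $n\geq 4$ once the primes up to $n+1$ are inverted. Together with published calculations in ranks at most four, this shows that $K_6(\cO)=0$ for both rings. As a consequence, a certain even eigenspace of the $p$-class groups of $\Q(\mu_{4p})$ and $\Q(\mu_{3p})$ vanishes for every prime $p\geq 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

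\subsection{Steinberg modules and algebraic $K$-theory}

The odd $K$-groups of number rings are known \cite[Chapter VI]{Weibel}. The positive even ones are finite, and computing them amounts to understanding class groups of cyclotomic extensions for all primes at once. For example, the Kummer--Vandiver conjecture is equivalent to the vanishing of $K_{4k}(\Z)$ for all $k\geq 1$; see Kurihara \cite{Kurihara}. Rognes \cite{Rognes} proved that $K_4(\Z)=0$, and Dutour Sikiri\'c--Elbaz-Vincent--Kupers--Martinet \cite{DEKM} proved that $K_8(\Z)=0$. The introduction of \cite{BMP} reports recent progress on $K_{12}(\Z)$ by Pintar, whose work we have not seen.

Throughout this paper, $\cO$ is either $\Z[i]$ or $\Z[\rho]$, where $\rho=e^{2\pi i/3}$. We write $F$ for its field of fractions and $\chi$ for the quadratic character of $F$. Away from the prime $2$, the group $K_{2m-2}(\cO)$ is the sum of $K_{2m-2}(\Z)$ and a $\chi$-part. For odd $m$, the order of the $\chi$-part is governed by the rational number $L(\chi,1-m)$. For even $m$ this number is zero, and the $\chi$-part is the analogue of $K_{4k}(\Z)$. Tate \cite{Tate} showed that $K_2(\cO)=0$, and the group $K_4(\cO)$ is treated by Dutour Sikiri\'c--Gangl--Gunnells--Hanke--Sch\"urmann--Yasaki \cite{DGGHSY2}. To our knowledge, $K_6(\cO)$ is the first $K$-group of these rings that has remained unknown. We determine it here.

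Let $V$ be a free $\cO$-module of rank $n$. The \emph{Steinberg module} $\St(V)$ is the reduced homology in degree $n-2$ of the poset of proper nonzero subspaces of $V\otimes F$. We put $\St_n=\St(\cO^n)$, with $\St_0=\St_1=\Z$. Quillen \cite{Quillen} constructed a connected infinite loop space $BQ$ with $\pi_{m+1}(BQ)=K_m(\cO)$ and a spectral sequence
\begin{equation}\label{eq:quillen}
E^1_{n,d}=H_d(\GL_n(\cO);\St_n)\Longrightarrow H_{n+d}(BQ).
\end{equation}
For $K_6(\cO)$, one needs the terms with $n+d=7$. Up to small primes, those with $n\leq 4$ were calculated in \cite{DGGHSY1}, and those with $d\leq 1$ vanish by Lee--Szczarba \cite{LS} and Kupers--Miller--Patzt--Wilson \cite{KMPW}. The missing term is $H_2(\GL_5(\cO);\St_5)$, including its torsion at large primes.

\subsection{Resolutions of Steinberg modules}\label{sec:resolution}

Over $\Z$, generators of the Steinberg module are due to Ash--Rudolph \cite{AR} and relations to Bykovski\u\i\ \cite{Byk}; see also Church--Putman \cite{CP}. Br\"uck--Miller--Patzt--Sroka--Wilson \cite{BMPSW} used the Euclidean algorithm to find the relations among these relations. They then showed that the second homology vanishes because each of the new generators has an orientation-reversing symmetry. We carry out their strategy over $\cO$.

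A \emph{line} in $V$ is a summand of rank one. We often name a line by a vector that spans it. In the exterior algebra on the set of lines, write $[v_1,\dots,v_m]$ for the product of the lines $v_1,\dots,v_m$, and let
\[
\partial[v_1,\dots,v_m]=\sum_j(-1)^{j-1}[v_1,\dots,\widehat{v_j},\dots,v_m].
\]
We expand all expressions in this algebra and then discard the symbols whose lines do not span $V\otimes F$. A direct sum decomposition $V=V'\oplus V''$ lets us multiply a chain in $V'$ with a chain in $V''$, and $\partial$ satisfies the Leibniz rule for this product.

\smallskip
\noindent{\bf Generators:} A \emph{frame} is the set of lines spanned by the vectors of a basis. Let $\cM_0(V)$ be the span of the symbols of frames of $V$.

\smallskip
\noindent{\bf Relations:} A \emph{triangle} is a set of lines $\{a,b,a+b\}$, where $a,b$ is a basis of a summand of rank two. An \emph{augmented frame} is the union of a triangle and a frame of a complement to its span. The lines outside the triangle are called \emph{free}. Let $\cM_1(V)$ be the span of the symbols of augmented frames.

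\smallskip
\noindent{\bf Relations among the relations:} The following \emph{basic cycles} lie in the kernel of $\partial\colon\cM_1(V')\to\cM_0(V')$.
\begin{enumerate}
\item Let $V'$ have rank two. If $\cO=\Z[\rho]$ and any two of $v_0,\dots,v_3$ form a basis, then $\partial[v_0,v_1,v_2,v_3]$ is a \emph{tetrahedral cycle}. If $\cO=\Z[i]$, put $c_k=(b+i^kb')/(1+i)$ for $k\in\Z/4$, and assume that $c_0,c_1$ is a basis. Then
\[
([b]-[b'])\wedge([c_0]-[c_2])\wedge([c_1]-[c_3])
\]
is an \emph{octahedral cycle}.
\item If $a,b,c$ is a basis of $V'$ and $d=-a-b-c$, then
\[
C(a,b,c)=([b+c]-[a+b])\wedge\partial[a,b,c,d]
\]
is a \emph{chordal cycle}.
\item If $a,b,a',b'$ is a basis of $V'$, then $\partial[a,b,a+b,a',b',a'+b']$ is a \emph{double cycle}.
\end{enumerate}
A \emph{standard cycle} of $V$ is the product of a basic cycle of $V'$ and a frame of $V''$, where $V=V'\oplus V''$. Let $\cM_2(V)$ be the free abelian group on the standard cycles.

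\begin{atheorem}\label{thmA}
The sequence
\[
\cM_2(V)\longrightarrow\cM_1(V)\overset{\partial}{\longrightarrow}\cM_0(V)\longrightarrow\St(V)\longrightarrow 0
\]
is exact, where the last nonzero map sends a frame to its apartment class.
\end{atheorem}

Exactness at $\St(V)$ and at $\cM_0(V)$ is the generalized Bykovski\u\i\ presentation of \cite{KMPW}. Our contribution is exactness at $\cM_1(V)$. In the terminology of \cite{BMPSW}, a double cycle is the boundary of a double-double simplex. A chordal cycle is the difference of the boundaries of two double-triple simplices with the same $3$-additive face.

\subsection{Applications to Steinberg homology}

\begin{atheorem}\label{thmB}
Let $n\geq 4$, and let $R$ be a commutative ring in which $(n+1)!$ is invertible. Then
\[
H_2(\SL_n(\cO);\St_n\otimes R)=0\qquad\text{and}\qquad H_2(\GL_n(\cO);\St_n\otimes R)=0.
\]
\end{atheorem}

By Borel--Serre duality \cite{BS}, the case $R=\Q$ says that $H^{n^2-n-2}(\SL_n(\cO);\Q)=0$ for $n\geq4$. This agrees with the slope-one vanishing predicted in \cite[Conjecture 5.3]{KMPW}. Br\"uck--Miller--Piterman \cite{BMP} checked the case $n=4$ by computer, and showed that it fails for the other three Euclidean imaginary quadratic rings of integers. Over $\Z$, Deng \cite{Deng} has proved rational slope-one vanishing in all codimensions by automorphic methods. Rational statements say nothing about the finite group $K_6(\cO)$, so it is essential for us that Theorem~\ref{thmB} also controls torsion.

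\subsection{Applications to $K$-theory and class groups}

\begin{atheorem}\label{thmC}
We have $K_6(\Z[i])=0$ and $K_6(\Z[\rho])=0$.
\end{atheorem}

Let $\omega$ denote the Teichm\"uller character modulo $p$. The character $\chi\omega^{-3}$ is even, so the next result is of Kummer--Vandiver type.

\begin{acorollary}\label{corD}
For every prime $p\geq5$, the $\chi\omega^{-3}$-eigenspace of the $p$-Sylow subgroup of the class group of $F(\mu_p)$ is trivial.
\end{acorollary}

The proofs of Theorems~\ref{thmA} and~\ref{thmB} use no computer calculations. Theorem~\ref{thmC} and Corollary~\ref{corD} depend on the published calculations of \cite{DGGHSY1} in ranks three and four. We state what we need from them as Theorem~\ref{thm:voronoi}.

\subsection{Proof structure and paper outline}

Following Maazen \cite{Maazen} and \cite{CP,KMPW,BMPSW}, we measure lines by the absolute value of a linear form and remove the largest line $w$ by division with remainder. The difficulty in this method is carrying: the remainders of three vectors with sum zero need not have sum zero. In \cite{BMPSW}, carrying is handled by subdividing simplices and constructing a retraction. We instead lift each standard cycle of $V/\cO w$ as a whole, choosing the remainders so that no carry occurs. One position of the octahedral cycle needs a separate argument. We then show that any two lifts differ by standard cycles. Like the proof of Bykovski\u\i's theorem by Charlton--Radchenko--Rudenko \cite{CRR}, our argument works with leading terms and does not pass through a connectivity theorem.

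Section~\ref{sec:def} sets up notation, and Section~\ref{sec:plane} contains three lemmas on lattice points in the unit disc. We compare lifts in Section~\ref{sec:compare} and construct them in Section~\ref{sec:lift}. Section~\ref{sec:AB} proves Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{sec:C} deduces Theorem~\ref{thmC}, following the pattern of \cite{DEKM,DGGHSY2}.

\section{Definitions}\label{sec:def}

\subsection{Cycles}

Let $\cZ(V)$ be the kernel of $\partial\colon\cM_1(V)\to\cM_0(V)$, and let $\cS(V)\subseteq\cZ(V)$ be the span of the standard cycles. A \emph{term} of a chain is a symbol that occurs in it with nonzero coefficient. A chain \emph{uses} a line if one of its terms contains that line.

\begin{observation}\label{obs:cycles}\leavevmode
\begin{enumerate}
\item The vectors in an octahedral cycle satisfy
\[
b=c_k+ic_{k+1}\qquad\text{and}\qquad c_{k+1}-c_k=i^{k+1}b'.
\]
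We call $\{b,b'\}$, $\{c_0,c_2\}$ and $\{c_1,c_3\}$ its \emph{opposite pairs}. The four lines $(c_k+i^lc_{k+2})/(1+i)$, $l\in\Z/4$, are $b,b',c_{k+1},c_{k+3}$. Hence any opposite pair can play the role of $\{b,b'\}$.
\item Put $s=a+b$ and $t=b+c$. The six lines of $C(a,b,c)$ are spanned by the differences of the four points $0,a,a+b,a+b+c$. The triangles among them are $\{s,a,b\}$, $\{s,c,d\}$, $\{t,b,c\}$ and $\{t,a,d\}$. Any two of these triangles share a line.
\end{enumerate}
\end{observation}

\subsection{Projection along a line}

Fix a primitive vector $w\in V$. Put $W=V/\cO w$, and write $\bar v$ for the image of $v$ in $W$. The \emph{$w$-part} $z^w$ of a chain $z$ is the sum of its terms that contain the line $w$. Define $\pi=\pi_w$ by
\[
\pi[w,v_1,\dots,v_m]=[\bar v_1,\dots,\bar v_m],
\]
and let $\pi$ vanish on symbols not containing $w$. Then $\pi\partial=-\partial\pi$, so $\pi$ maps $\cZ(V)$ to $\cZ(W)$.

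\begin{definition}
An augmented frame containing $w$ is \emph{internal} if $w$ is free in it, and \emph{$w$-related} if $w$ belongs to its triangle.
\end{definition}

The map $\pi$ sends internal symbols to symbols of augmented frames, and it kills $w$-related symbols.

\subsection{Heights and windows}

Fix a linear form $\lambda\colon V\to\cO$ with $\lambda(w)\neq0$. The \emph{height} of a vector $v$ is $y(v)=\lambda(v)/\lambda(w)\in F$. The number $|y(v)|$ depends only on the line of a primitive vector $v$. We call this line \emph{low} if $|y(v)|<1$, and we use the same word for complex numbers of absolute value less than one.

\begin{definition}
A \emph{window} for $w$ is a set $\Omega$ of lines that contains all low lines, contains no line with $|y|>1$, and does not contain $w$. A \emph{disc set} is a subset $I$ of a coset of $\cO$ in $F$ that contains all low points of the coset and no point with $|y|>1$. We regard $I$ as a graph, in which two points are adjacent if they differ by a unit.
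\end{definition}

Fix a window $\Omega$, and let $\bar u\in W$ be primitive. Taking heights identifies the lifts of $\bar u$ to $V$ with a coset of $\cO$. The lifts whose lines lie in $\Omega$ form a disc set $I(\bar u)$. Symbols that contain $w$ and whose other lines lie in $\Omega$ can be described as follows.

\begin{observation}\label{obs:lifts}\leavevmode
\begin{enumerate}
\item Let $\tau$ be an augmented frame of $W$, and choose vectors with $\bar v_1+\bar v_2+\bar v_3=0$ spanning its triangle. An internal symbol over $\tau$ is given by a triple $(y_1,y_2,y_3)\in I(\bar v_1)\times I(\bar v_2)\times I(\bar v_3)$ with sum zero, together with a point of $I(\bar u)$ for each free line $\bar u$. We orient all these symbols so that they have the same image under $\pi$.
\item Let $\beta=\{\bar u_1,\dots,\bar u_r\}$ be a frame of $W$, and let $G_\beta$ be the $1$-skeleton of the product of the graphs $I(\bar u_j)$. The frames over $\beta$ are the vertices of $G_\beta$. The $w$-related symbols are the edges of the various $G_\beta$. If $z$ is a cycle and $z^w$ has only $w$-related terms, then $z^w$ is a sum of $1$-cycles in these graphs.
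\end{enumerate}
\end{observation}

\begin{definition}
A triple in (1) is \emph{exceptional} if all three entries are units. In this case we also call the internal symbol exceptional. A \emph{move} adds a unit to one entry of a triple and subtracts it from another entry.
\end{definition}

Three units of $\Z[i]$ never have sum zero, so exceptional triples occur only over $\Z[\rho]$.

\section{Lattice points in the unit disc}\label{sec:plane}

Every complex number is within distance $1/\sqrt2$ of $\Z[i]$ and within distance $1/\sqrt3$ of $\Z[\rho]$. We also use the following fact. If $y,y'\in F$ satisfy $|y|=|y'|=|y-y'|=1$, then $y/y'$ is a primitive sixth root of unity. In particular, over $\Z[i]$ every edge of a disc set has a low endpoint.

\begin{lemma}\label{lem:disc}
Every disc set $I$ is nonempty and connected. Over $\Z[\rho]$, some low point of $I$ is adjacent to all other points. Over $\Z[i]$, the graph $I$ is a tree or the boundary of a unit square.
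\end{lemma}

\begin{proof}
Over $\Z[\rho]$, choose $y_0\in I$ with $|y_0|\leq1/\sqrt3$. Any other point of $I$ has distance at most $1+1/\sqrt3<\sqrt3$ from $y_0$, so it differs from $y_0$ by a unit.

Now let $\cO=\Z[i]$. If the coset is $\cO$, then $I$ is a star with centre $0$. Otherwise the real and imaginary parts of all points of $I$ lie in $(-1,1)$, so $I$ consists of corners of one unit square. If one of these two parts exceeds $1/2$ in absolute value, changing it by $\pm1$ lowers $|y|$. The points for which neither part exceeds $1/2$ are low, and they form a nonempty connected set.
\end{proof}

\begin{lemma}\label{lem:diagonal}
Suppose that $y,y+1,y',y'+1$ lie in the closed unit disc, and that each of the pairs $\{y,y+1\}$ and $\{y',y'+1\}$ contains a low point. Then $y'-y$ or $y+y'+1$ is low.
\end{lemma}

\begin{proof}
Put $m=y+\frac12$ and $m'=y'+\frac12$, so that the two numbers in question are $m'\mp m$. The hypotheses give
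\[
|m|^2+|\re m|\leq\tfrac34\qquad\text{and}\qquad|\im m|<\tfrac{\sqrt3}2,
\]
and likewise for $m'$. Let $\kappa=|\re m|+|\re m'|$. If $\kappa\leq\frac12$, choose the sign so that $|\im(m'\mp m)|\leq\max(|\im m|,|\im m'|)$. Then $|m'\mp m|^2<\frac14+\frac34$. If $\kappa>\frac12$, the parallelogram law gives a sign with $|m'\mp m|^2\leq|m|^2+|m'|^2\leq\frac32-\kappa<1$.
\end{proof}

\begin{lemma}\label{lem:triples}
Let $I_1,I_2,I_3$ be disc sets, and let $L$ be the set of non-exceptional triples in $I_1\times I_2\times I_3$ with sum zero. Any two elements of $L$ are joined by a sequence of moves inside $L$.
\end{lemma}

\begin{proof}
\noindent{\bf Case 1: One of the three cosets is $\cO$.}
Say $0\in I_3$, and let $(y_1,y_2,y_3)\in L$. Suppose that $y_3$ is a unit. If $|y_1|=|y_2|=1$, then $y_1/y_3$ and $y_2/y_3$ are cube roots of unity in $F$, and the triple is exceptional. So we may assume that $y_2$ is low, and one move leads to $(-y_2,y_2,0)\in L$. The triples $(y,-y,0)\in L$ are indexed by the disc set $I_1\cap(-I_2)$, so they are connected by Lemma~\ref{lem:disc}.

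In the remaining cases none of the cosets is $\cO$, so no triple is exceptional.

\smallskip
\noindent{\bf Case 2: $\cO=\Z[\rho]$.}
We first record two facts about a disc set $I$ whose coset is not $\cO$.
\begin{enumerate}
\item[(a)] If $\epsilon,\epsilon'$ are units with $|\epsilon+\epsilon'|=\sqrt3$, and $y,y+\epsilon+\epsilon'\in I$, then $y+\epsilon$ and $y+\epsilon'$ are low.
\item[(b)] Given an edge of $I$, one of the two points of the coset adjacent to both its endpoints is low.
\end{enumerate}
For (a), the midpoint $m=y+(\epsilon+\epsilon')/2$ satisfies $|m|^2+\frac34\leq1$. The two points are $m\pm(\epsilon-\epsilon')/2$, and $|\epsilon-\epsilon'|=1$. So they lie in the closed unit disc. If one of them were on the unit circle, the other would be $0$, which is not in the coset. For (b), multiply by a unit so that the endpoints are $m\pm\frac12$. Then $|\re m|\leq\frac12$ and $|\im m|\leq\frac{\sqrt3}2$. One of the points $m\pm i\frac{\sqrt3}2$ has squared absolute value $(\re m)^2+(\frac{\sqrt3}2-|\im m|)^2\leq1$. Equality would force $m=\pm\frac12$, so that an endpoint would be $0$.

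Let $y$ and $y+\phi$ be distinct triples in $L$. If $|\phi_j|=2$, the midpoint of $y_j$ and $y_j+\phi_j$ would be $0$ and would lie in the coset. So each $\phi_j$ has absolute value $0$, $1$ or $\sqrt3$. If some $\phi_j$ is zero, then $\phi$ is a move, or it is a sum of two moves and the intermediate triple lies in $L$ by (a). Otherwise, reduction modulo $\sqrt{-3}$ shows that the number of units among the $\phi_j$ is two, zero or three. We reorder the entries as needed.
\begin{itemize}
\item With two units, $\phi=(\epsilon+\epsilon',-\epsilon,-\epsilon')$. We pass through $y+(\epsilon,-\epsilon,0)$, which lies in $L$ by (a).
\item With no units, $\phi_1=\epsilon-\rho^2\epsilon$ and $\phi_2=\rho\phi_1=\rho\epsilon-\epsilon$ for some unit $\epsilon$. The triple $y+(\epsilon,-\epsilon,0)$ lies in $L$ by (a). The remaining difference has two units, so the previous item applies.
\item With three units,
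\[
\phi=\epsilon(1,\rho,\rho^2)=(\epsilon,-\epsilon,0)+(0,-\rho^2\epsilon,\rho^2\epsilon).
\]
By (b), one of $y_2-\epsilon$ and $y_2-\rho^2\epsilon$ is low. So these two moves can be made in one of the two orders.
\end{itemize}

\smallskip
\noindent{\bf Case 3: $\cO=\Z[i]$.}
Write a triple in $L$ as $\xi+i\eta$. Here $\xi$ and $\eta$ are real triples with sum zero and entries in $(-1,1)$. Two distinct real triples of this kind that are congruent modulo $\Z^3$ differ by a move. Call a real triple \emph{short} if its entries have absolute value at most $\frac23$. If $\xi$ and $\eta$ are both short, then all entries of $\xi+i\eta$ are low. Any two such triples are therefore connected in $L$, by changing first the real part and then the imaginary part. It remains to connect an arbitrary triple to one of these.

If $\xi$ is not short, then up to sign and order
\[
\xi=(g_1,\,g_2,\,-g_1-g_2),\qquad g_1\geq g_2\geq0,\qquad\tfrac23<g_1+g_2<1.
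\]
Call the first position the \emph{pivot} of $\xi$, and the third its \emph{long} position. \emph{Shortening} $\xi$ means replacing it by the short triple $(g_1-1,\,g_2,\,1-g_1-g_2)$. The new entry of $\xi+i\eta$ in the long position is low. Say that the shortening is \emph{blocked} if the new entry at the pivot is not low. If it is not blocked, it is a move inside $L$. If it is blocked, then $g_1\leq\frac12$, and the entry of $\eta$ at the pivot has absolute value greater than $\sqrt5/3>0.74$. The same applies with $\xi$ and $\eta$ exchanged.

In particular, if one of $\xi,\eta$ is short, then shortening the other is not blocked. So we are done unless neither is short and both shortenings are blocked. In that situation, the entries of $\xi$ and of $\eta$ outside their long positions have absolute value at most $\frac12$. Hence the pivot of each is the long position of the other, and $g_1+g_2>0.74$. It follows that $g_2>0.24$ and $|\eta_2|,|\eta_3|\leq\frac12$. Replace $\xi$ by
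\[
(g_1,\,g_2-1,\,1-g_1-g_2).
\]
The two new entries are low because $0.76^2+0.5^2<1$. The real part at the pivot of $\eta$ is now less than $0.26$ in absolute value. So we can shorten $\eta$, and afterwards the real part if necessary.
\end{proof}

\section{Comparing lifts}\label{sec:compare}

We keep the notation of Section~\ref{sec:def}, including the window $\Omega$. This section treats cycles that project to zero in $W$.

\begin{lemma}\label{lem:move}
Consider two internal symbols over the same augmented frame. Suppose that they differ by a move of the triangle, or by replacing one free line with an adjacent lift. Then there is a standard cycle that uses only the lines of these two symbols, and whose $w$-part is, up to sign, their difference plus $w$-related terms.
\end{lemma}

\begin{proof}
Suppose the move takes $(v_1,v_2,v_3)$ to $(v_1+\epsilon w,\,v_2-\epsilon w,\,v_3)$, where $v_1+v_2+v_3=0$. Multiply $C(\epsilon w,v_1,v_3)$ by the free lines other than $w$. In the notation of Observation~\ref{obs:cycles}, we have
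\[
s=v_1+\epsilon w,\qquad t=-v_2,\qquad d=v_2-\epsilon w.
\]
The triangles not containing $w$ are $\{t,b,c\}$ and $\{s,c,d\}$, which are the two given ones.

Suppose instead that a free line $v$ is replaced by $v+\epsilon w$. Take the double cycle of the triangle $\{w,v,v+\epsilon w\}$ and the given triangle, and multiply it by the remaining free lines.

In both cases the internal terms are exactly the two given symbols, with coefficients $\pm1$. The signs are opposite, because the image under $\pi$ is a cycle and a single augmented frame has nonzero boundary.
\end{proof}

\begin{lemma}\label{lem:square}
Consider a square in $G_\beta$ given by edges of two different factors, each of which has a low endpoint. There is a standard cycle whose $w$-part is, up to sign, the boundary of this square. It is a chordal cycle times a frame, and it uses only the lines occurring in the square and one further low line.
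\end{lemma}

\begin{proof}
After rescaling by units, the edges are $\{v,v+w\}$ and $\{v',v'+w\}$. Consider the chordal cycles
\[
C(v+w,\,-v,\,v')\qquad\text{and}\qquad C(-v,\,v+w,\,v').
\]
In both, $s=w$ and the $w$-part is $\pm[w]\wedge\partial[v,v+w,v',v'+w]$. The remaining line $t$ is $v'-v$ for the first and $v+v'+w$ for the second. One of these two lines is low by Lemma~\ref{lem:diagonal}. Multiply the corresponding cycle by the remaining lines of the square.
\end{proof}

\begin{proposition}\label{prop:remove}
Let $z\in\cZ(V)$. Suppose that $z^w$ uses only lines in $\Omega\cup\{w\}$, that it has no exceptional term, and that $\pi(z)=0$. Then there is an element of $\cS(V)$ that uses only lines in $\Omega\cup\{w\}$ and has the same $w$-part as $z$.
\end{proposition}

\begin{proof}
We subtract such elements from $z$ until its $w$-part vanishes.

\smallskip
\noindent{\bf Step 1: Removing internal terms.}
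Since $\pi(z)=0$, the coefficients of the internal terms over each augmented frame of $W$ sum to zero. By Lemmas~\ref{lem:disc} and~\ref{lem:triples}, any two of these terms are connected by the operations in Lemma~\ref{lem:move}, using only lines in $\Omega\cup\{w\}$. So we may assume that all terms of $z^w$ are $w$-related. By Observation~\ref{obs:lifts}, it remains to treat a $1$-cycle in one graph $G_\beta$.

\smallskip
\noindent{\bf Step 2: Reducing to trees.}
Choose a spanning tree in each factor $I(\bar u)$ of $G_\beta$. Over $\Z[\rho]$, take the star around the low point provided by Lemma~\ref{lem:disc}. Over either ring, every edge of these trees has a low endpoint. We remove the edges outside the trees, keeping the coordinates in the other factors fixed.

Over $\Z[\rho]$, such an edge forms a $3$-cycle with two edges of the tree. The three lifts and $w$ define a tetrahedral cycle whose $w$-part is this $3$-cycle.

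Over $\Z[i]$, such an edge exists only if $I(\bar u)$ is the boundary of a unit square. Let $m\in V\otimes F$ be the average of the four lifts. These lifts are
\[
c_k=m+\tfrac12\,i^k(1+i)w=\frac{b+i^kb'}{1+i},\qquad\text{where } b=(1+i)m\text{ and }b'=iw.
\]
They define an octahedral cycle whose $w$-part is the boundary of the square. The average of the four numbers $|y(c_k)|^2$ equals $|y(m)|^2+\frac12$. It is less than $1$, since some $c_k$ is low. Hence $|y(b)|^2=2|y(m)|^2<1$, and $b$ is low.

In both cases we multiply by the lines from the other factors and subtract a suitable multiple from $z$.

\smallskip
\noindent{\bf Step 3: Filling squares.}
What remains is a $1$-cycle in a product of trees. This product is contractible, so the cycle is a sum of boundaries of squares. Lemma~\ref{lem:square} removes them.
\end{proof}

\section{Lifting standard cycles}\label{sec:lift}

The goal of this section is the following proposition.

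\begin{proposition}\label{prop:lift}
For every standard cycle $\bar z$ of $W$, there is an element $z\in\cS(V)$ with $\pi(z)=\bar z$ that uses only $w$ and low lines.
\end{proposition}

If $\sigma\colon W\to V$ is a linear section of the projection, then $[w]\wedge\sigma(\bar z)$ is a standard cycle up to sign, and it projects to $\bar z$. As $\sigma$ varies, the linear form $f=y\circ\sigma$ runs through a coset of $\Hom(W,\cO)$ in $\Hom(W,F)$. So we look for $f$ in this coset with $|f|<1$ on all lines of $\bar z$. The choice can be made separately on the summand that carries the basic cycle and on each line of the complementary frame. On a single line it is possible by Lemma~\ref{lem:disc}.

\subsection{Chordal, double and tetrahedral cycles}

\begin{lemma}\label{lem:easy}
Let $\alpha$ be a chordal, double or tetrahedral cycle in a module $W'$. Every coset of $\Hom(W',\cO)$ in $\Hom(W',F)$ contains a form $f$ with $|f|<1$ on all lines of $\alpha$.
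\end{lemma}

\begin{proof}
An open disc of radius $\frac12$ embeds in the torus $\C/\cO$. It covers a proportion $\pi/4$ or $\pi/(2\sqrt3)$ of the area, and both numbers exceed $\frac34$. Hence any four such discs have a common point. Equivalently, any four points of $\C/\cO$ have representatives in one open disc of radius $\frac12$. These representatives have pairwise distances less than $1$.

For $C(a,b,c)$, apply this to the values modulo $\cO$ at $0,a,a+b,a+b+c$. Translate the representatives by an element of $\cO$ so that the first is $0$. The other three then define the required form $f$. The same argument with three points works for a triangle. For a double cycle, treat its two triangles separately.

The lines of a tetrahedral cycle are $b$, $a$, $a+\epsilon b$ and $a+\epsilon'b$, where $a,b$ is a basis and $\epsilon,\epsilon',\epsilon-\epsilon'$ are units. Choose $|f(b)|\leq1/\sqrt3$. The values of $f$ on the other three vectors form an equilateral triangle of circumradius at most $\frac13$. Choose $f(a)$ so that its centre has absolute value at most $1/\sqrt3$. This suffices, since $\frac13+\frac1{\sqrt3}<1$.
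\end{proof}

\subsection{Octahedral cycles}

In this subsection, $\cO=\Z[i]$.

\begin{lemma}\label{lem:octa}
Let $\alpha$ be an octahedral cycle in a module $W'$. Every coset of $\Hom(W',\cO)$ in $\Hom(W',F)$ contains a form $f$ with one of the following properties.
\begin{enumerate}
\item We have $|f|<1$ on all six lines of $\alpha$.
\item For a suitable choice of the vectors $b,b'$ defining $\pm\alpha$, we have $f(b)=1$ and $f(b')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f\mapsto(f(b),f(b'))\in\C^2=\mathbb R^4$ identifies $\Hom(W',\cO)$ with the lattice $D_4$ of integer vectors with even coordinate sum. This lattice has covering radius $1$. Indeed, round each coordinate of a point to a nearest integer, and let $t\leq\frac12$ be the largest error. If the sum is even, the squared distance is at most $4t^2\leq1$. If it is odd, round the coordinate with error $t$ the other way; the squared distance is then at most $(1-t)^2+3t^2\leq1$.

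Choose $f$ in the coset minimising $N=|f(b)|^2+|f(b')|^2$, so that $N\leq1$. By the parallelogram law, each of the three opposite pairs gives the same value $N$. If (1) fails, we may therefore assume by Observation~\ref{obs:cycles} that $|f(b)|=1$ and $f(b')=0$. If $f(b)$ were not a unit, then $|\re f(b)|+|\im f(b)|>1$. Subtracting a suitable number $\pm1\pm i$ from $f(b)$ would then decrease $N$ without leaving the coset. So $f(b)$ is a unit, and we rescale $b$ and $b'$ by its inverse.
\end{proof}

In the second case, the lift of $b$ has the same size as $w$. The next lemma removes it.

\begin{lemma}\label{lem:special}
Suppose that $V$ has rank three and that $\alpha$ is an octahedral cycle in $W$. Then some $z\in\cS(V)$ with $\pi(z)=\alpha$ uses only $w$ and low lines.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:octa}, we may assume that there is a section $\sigma$ for which $w'=\sigma(b)$ has height $1$ and $\sigma(b')$ has height $0$. The vectors $v_k=\sigma(c_k)$ then have height $(1-i)/2$, and $u=w'-w$ has height $0$. Start with $z=[w]\wedge\sigma(\alpha)$, in which $w$ and $w'$ are the only lines that are not low. We modify $z$ by standard cycles without changing $\pi_w(z)$.

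\smallskip
\noindent{\bf Step 1: Separating $w$ from $w'$.}
The terms of $z$ that contain $w'$ are internal, and their triangles are given by the relations $w'=v_k+iv_{k+1}$. Apply the move that replaces $w'$ by $u$ and $v_k$ by $v_k-w$. Both new lines are low. After we subtract the four chordal cycles of Lemma~\ref{lem:move}, no internal term contains $w'$.

The terms that now contain both $w$ and $w'$ are of two kinds. Either the triangle is $\{w,w',u\}$ and the free line is low, or the triangle is $\{w,v,v'\}$ with $v,v'$ low and the free line is $w'$. We remove the second kind by applying Lemma~\ref{lem:square} to the edges $\{u,w'\}$ and $\{v,v'\}$. This only adds terms of the first kind and terms that do not contain both $w$ and $w'$.

After this, the coefficient of a term $[w,w',u,v]$ agrees up to sign with the coefficient of $[w,w',v]$ in $\partial z=0$. Thus no term of $z$ contains both $w$ and $w'$. All lines used by $z$ other than these two are still low.

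\smallskip
\noindent{\bf Step 2: Removing $w'$.}
We claim that $\pi_{w'}(z)=0$. In $[w]\wedge\sigma(\alpha)$, the line $w'$ is never free. Every other standard cycle that we have used is chordal and has $\{w,w',u\}$ among its triangles. By Observation~\ref{obs:cycles}, a triangle of such a cycle that does not contain $w'$ contains $w$ or $u$. These two lines have the same image in the rank-two module $V/\cO w'$. So all triangles in the cycle $\pi_{w'}(z)$ share one line. The coefficient of each triangle is then, up to sign, the coefficient of its opposite edge in the boundary. This proves the claim.

Since $\lambda(w')=\lambda(w)$, the low lines form a window for $w'$. Proposition~\ref{prop:remove}, applied to $w'$ and this window, gives an element of $\cS(V)$ that uses only $w'$ and low lines and has the same $w'$-part as $z$. Subtracting it removes $w'$ and leaves $z^w$ unchanged.
\end{proof}

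\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Write $\bar z=\alpha\wedge\varphi$, where $W=W'\oplus W''$, $\alpha$ is a basic cycle of $W'$, and $\varphi$ is a frame of $W''$. Lift the lines of $\varphi$ to low lines. They form a frame of a complement to the preimage $V'$ of $W'$. Lift $\alpha$ to $\cS(V')$ by Lemma~\ref{lem:easy} or Lemma~\ref{lem:special}, and take the product.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and Theorem~\ref{thmB}}\label{sec:AB}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \cite{KMPW}, the sequence $\cM_1(V)\to\cM_0(V)\to\St(V)\to0$ is exact. We prove that $\cZ(V)=\cS(V)$ by induction on the rank $n$. For $n\leq1$, we have $\cM_1(V)=0$.

Let $n\geq2$, and fix a nonzero linear form $\lambda\colon V\to\cO$. Since $|\lambda(v)|^2$ is a nonnegative integer, we can well-order the lines so that $|\lambda(v)|<|\lambda(v')|$ implies $v\prec v'$. Suppose that $\cZ(V)\neq\cS(V)$. Choose $z\in\cZ(V)\setminus\cS(V)$ such that the largest line $w$ used by $z$ is as small as possible. Every term of $z$ spans $V$, so $\lambda(w)\neq0$. The set $\Omega=\{v\mid v\prec w\}$ is a window for $w$. We will subtract from $z$ elements of $\cS(V)$ that use only lines in $\Omega\cup\{w\}$, until the $w$-part is zero. This contradicts the choice of $z$.

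First we remove the exceptional terms. Let $a,b,a+b$ span the triangle of such a term. Then $y(a)/y(b)=\rho^{\pm1}$. The vector
\[
h=a-\frac{y(a)}{y(b)}\,b
\]
has height zero, and it forms a basis of the span of the triangle together with any one of $a$, $b$ and $a+b$. Multiply the tetrahedral cycle $\partial[h,a,b,a+b]$ by the free lines of the term. Subtracting a multiple of this cycle replaces the term by three terms whose triangles contain $h$. These are not exceptional.

By induction, $\pi(z)$ is a linear combination of standard cycles of $W$. We subtract their lifts from Proposition~\ref{prop:lift}. The lifts use only $w$ and low lines, so they introduce no exceptional terms. Now $\pi(z)=0$, and Proposition~\ref{prop:remove} removes the $w$-part.
\end{proof}

Write $\cM_j=\cM_j(\cO^n)$ and $\cZ=\cZ(\cO^n)$.

\begin{lemma}\label{lem:projective}
Let $\Gamma$ be $\SL_n(\cO)$ or $\GL_n(\cO)$, with $n\geq2$, and let $(n+1)!$ be invertible in $R$. Then $H_2(\Gamma;\St_n\otimes R)$ embeds in the coinvariants $(\cZ\otimes R)_\Gamma$. For $j=0,1$, the group $H_j(\Gamma;\St_n\otimes R)$ is a subquotient of $(\cM_j\otimes R)_\Gamma$.
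\end{lemma}

\begin{proof}
The stabiliser of a frame or an augmented frame embeds in $\cO^\times\wr S_{n+1}$, so its order is invertible in $R$. Hence $\cM_0\otimes R$ and $\cM_1\otimes R$ are sums of modules induced from projective modules, and they are projective over $R[\Gamma]$. The exact sequence
\[
0\longrightarrow\cZ\longrightarrow\cM_1\longrightarrow\cM_0\longrightarrow\St_n\longrightarrow0
\]
consists of free abelian groups, so it stays exact after tensoring with $R$. The claims follow by dimension shifting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA} and Lemma~\ref{lem:projective}, it suffices to show that every standard cycle $\alpha\wedge\varphi$ vanishes in the $\SL_n(\cO)$-coinvariants of $\cZ\otimes R$. Both $2$ and $3$ are invertible in $R$.

Suppose that $\alpha$ is tetrahedral or octahedral. Since $n\geq4$, the frame $\varphi$ contains two lines $v,v'$. The map $v\mapsto v'$, $v'\mapsto-v$, extended by the identity on the span of $\alpha$ and on the other lines of $\varphi$, has determinant one. It negates the cycle.

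Suppose that $\alpha$ is a double cycle. Exchanging $(a,b)$ with $(a',b')$ has determinant one. It exchanges two triples of lines, so it negates the cycle.

Suppose that $\alpha=C(a,b,c)$. The cyclic permutation $g$ of $a,b,c$ has determinant one and fixes $[a,b,c,d]$. It permutes $a+b$, $b+c$ and $c+a$ cyclically. Hence $\alpha+g\alpha+g^2\alpha=0$, and the class of $\alpha\wedge\varphi$ is killed by $3$.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

The $K$-groups of $\cO$ are finitely generated \cite{Quillen}. By Borel \cite{Borel}, the group $K_6(\cO)$ is finite and $K_5(\cO)$ has rank one. We treat the $p$-part of $K_6(\cO)$ separately for $p\geq11$ and for $p\leq7$.

\subsection{Large primes}

For $n\leq4$ and $p\geq11$, the group $H_d(\GL_n(\cO);\St_n\otimes\Z_{(p)})$ is the $p$-local homology of the Voronoi complex of $\GL_n(\cO)$ in degree $d+n-1$. We need this homology only in degree six. For $n=2$ it vanishes, since that complex has dimension three. For $n=3$ and $n=4$, it is part of the following calculation.

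\begin{theorem}[{\cite[Section 6 and the accompanying tables]{DGGHSY1}; see also \cite[Section 2]{DGGHSY2}}]\label{thm:voronoi}
For both rings $\cO$ and every prime $p\geq11$,
\[
H_4(\GL_3(\cO);\St_3\otimes\Z_{(p)})=0\qquad\text{and}\qquad H_3(\GL_4(\cO);\St_4\otimes\Z_{(p)})\cong\Z_{(p)}.
\]
\end{theorem}

\begin{proposition}\label{prop:large}
The group $K_6(\cO)$ has no $p$-torsion for $p\geq11$.
\end{proposition}

\begin{proof}
Localise the spectral sequence \eqref{eq:quillen} at $p$, and consider the terms with $n+d=7$. The terms with $n\leq1$ vanish, because $\GL_0(\cO)$ and $\GL_1(\cO)$ are finite of order prime to $p$. We have just seen that $E^1_{2,5}=E^1_{3,4}=0$ and $E^1_{4,3}\cong\Z_{(p)}$. Theorem~\ref{thmB} gives $E^1_{5,2}=0$. The terms $E^1_{6,1}$ and $E^1_{7,0}$ vanish by \cite{KMPW,LS}. This also follows from Lemma~\ref{lem:projective}, since frames and augmented frames have symmetries that exchange exactly two lines.

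Thus $H_7(BQ;\Z_{(p)})$ is a subquotient of $\Z_{(p)}$, and so it is cyclic. By the Milnor--Moore theorem, $H_*(BQ;\Q)$ is the free graded-commutative algebra on $\pi_*(BQ)\otimes\Q$. The product of the classes coming from $K_0(\cO)$ and $K_5(\cO)$ is therefore nonzero in $H_7(BQ;\Q)$. A cyclic $\Z_{(p)}$-module of positive rank is torsion-free, so $H_7(BQ;\Z_{(p)})$ is torsion-free.

Let $\mathbf K$ be the connective $K$-theory spectrum of $\cO$, so that $BQ\simeq\Omega^\infty\Sigma\mathbf K$. The composite
\[
K_6(\cO)=\pi_7(BQ)\longrightarrow H_7(BQ)\longrightarrow H_6(\mathbf K)
\]
is the stable Hurewicz map. It is an isomorphism at $p$, because the stable stems in degrees $0<j<2p-3$ have no $p$-torsion. Hence the finite group $K_6(\cO)\otimes\Z_{(p)}$ embeds in $H_7(BQ;\Z_{(p)})$, and it must be zero.
\end{proof}

\subsection{Small primes and class groups}

Let $p$ be any prime. Put $L=F(\mu_p)$ and $\Delta=\Gal(L/F)$, and let $\cO_L$ be the ring of integers of $L$. The order of $\Delta$ is prime to $p$.

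\begin{lemma}\label{lem:etale}
There is an isomorphism
\[
K_6(\cO)/p\cong\bigl(\Pic(\cO_L[1/p])\otimes\mu_p^{\otimes3}\bigr)^\Delta.
\]
\end{lemma}

\begin{proof}
The field $F$ is totally imaginary. The Quillen--Lichtenbaum theorem \cite[Theorem VI.8.2]{Weibel} therefore gives
\[
K_6(\cO)\otimes\Z_p\cong H^2_{\text{\'et}}(\cO[1/p],\Z_p(4))
\]
for all $p$, including $p=2$. The $p$-cohomological dimension of $\cO[1/p]$ is at most two, so
\[
K_6(\cO)/p\cong H^2_{\text{\'et}}(\cO[1/p],\mu_p^{\otimes4})\cong\bigl(H^2_{\text{\'et}}(\cO_L[1/p],\mu_p)\otimes\mu_p^{\otimes3}\bigr)^\Delta.
\]
The Kummer sequence exhibits $H^2_{\text{\'et}}(\cO_L[1/p],\mu_p)$ as an extension of $\Br(\cO_L[1/p])[p]$ by $\Pic(\cO_L[1/p])/p$. By class field theory, the Brauer term is the kernel of the sum map $\bigoplus_{\mathfrak p\mid p}\Z/p\to\Z/p$.

For $p\leq3$, only one prime of $L$ lies above $p$, so this kernel is zero. For $p\geq5$, the primes of $F$ above $p$ are totally ramified in $L$. Then $\Delta\cong(\Z/p)^\times$ acts trivially on the Brauer term and nontrivially on $\mu_p^{\otimes3}$. In both cases the Brauer term contributes no invariants.
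\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $p\leq7$, the field $L$ is $\Q(\mu_N)$ for some $N\in\{3,4,12,15,20,21,28\}$. All these fields have class number one \cite[Chapter 11]{Washington}. Hence $K_6(\cO)/p=0$ by Lemma~\ref{lem:etale}. Proposition~\ref{prop:large} covers the remaining primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $p\geq5$, and let $A$ be the $p$-Sylow subgroup of the class group of $L$. By Theorem~\ref{thmC} and Lemma~\ref{lem:etale}, the $\omega^{-3}$-eigenspace of $\Delta$ on $\Pic(\cO_L[1/p])/p$ is zero. The primes above $p$ are fixed by $\Delta$, and $\omega^{-3}$ is nontrivial on $\Delta$. So the same eigenspace of $A/p$, and hence of $A$, is zero. As a module over $\Gal(L/\Q)$, this eigenspace of $A$ is the sum of the eigenspaces for $\omega^{-3}$ and $\chi\omega^{-3}$.
\end{proof}

\end{document}
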